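# On the Role of the Temperature in the Exponentially Weighted Aggregate with the Laplace Prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the prediction risk of the Exponentially Weighted Aggregate (EWA) with the Laplace prior in fixed-design regression with $p$ covariates. The known sharp oracle inequality charges $2p\tau$ for working at temperature $\tau$. Under the same assumptions, we prove a sharp oracle inequality in which this charge is replaced by two characteristics of the design: an effective dimension and the compatibility factor of a regularised Gram matrix. The dimension term is also a lower bound on the risk, for every design, target and temperature. When $\tau$ does not exceed the squared penalty level, the compatibility term is attained for every design, up to the aperture of the cone, once a single observation is appended. For well-conditioned designs we obtain the exact order of the risk and the exact range of temperatures at which the EWA is minimax optimal. This range is polynomially wider than the known one.

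*MSC:* Primary 62J05; secondary 62C20.
*Keywords:* sparsity, Bayesian lasso, oracle inequality, exponential weights, lower bound.

## 1. Introduction

Consider observations $y\in\mathbb R^n$ generated by
$$y=X\beta^\star+\xi,\qquad \xi\sim\mathcal N(0,\sigma^2I_n),$$
where $X$ is a deterministic $n\times p$ matrix with columns $x^1,\dots,x^p$. A vector $\beta$ is judged by its prediction loss $\ell_n(\beta,\beta^\star)=\frac1n\|X(\beta-\beta^\star)\|_2^2$. Given a penalty level $\lambda>0$ and a temperature $\tau>0$, the EWA with the Laplace prior is the mean $\hat\beta$ of the density
$$\hat\pi_n(\beta)\propto\exp\Big\{-\frac1\tau\Big(\frac1{2n}\|y-X\beta\|_2^2+\lambda\|\beta\|_1\Big)\Big\}.$$
The limit $\tau\to0$ gives the lasso. The choice $\tau=\sigma^2/n$ gives the Bayesian lasso of Park and Casella (2008).

The reference result is Theorem 1 of Dalalyan, Grappin and Paris (2018). It assumes that
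$$\max_j\|x^j\|_2^2\le n\tag{1}$$
and that $\lambda\ge2\sigma\{\frac2n\log(p/\delta)\}^{1/2}$. It states that, with probability at least $1-\delta$,
$$\ell_n(\hat\beta,\beta^\star)\le\inf_{\bar\beta,J}\Big\{\ell_n(\bar\beta,\beta^\star)+4\lambda\|\bar\beta_{J^c}\|_1+\frac{9\lambda^2|J|}{4\kappa_{J,3}}\Big\}+2p\tau,\tag{2}$$
where $\kappa_{J,3}$ is the compatibility factor. For an $s$-sparse target, (2) gives the rate of the lasso when $\tau\lesssim\lambda^2s/p$. Luu, Fadili and Chesneau (2020) extended (2) to general losses and gauge penalties, again with a remainder of order $p\tau$. We know of no smaller remainder in the literature.

Negative results mostly concern the Bayesian temperature and the identity design. In that setting the posterior contracts too slowly (Castillo, Schmidt-Hieber and van der Vaart, 2015), and the predictive density is suboptimal (Ročková, 2023). The lasso is better understood. It attains the minimax rate $\frac{\sigma^2s}{n}\log(ep/s)$ (Bellec, Lecué and Tsybakov, 2018), and its dependence on the compatibility factor is unavoidable (Bellec, 2018; van de Geer, 2018). This leaves three questions about the EWA.

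**Q1.** What is the true cost of the temperature for a given design?

**Q2.** Is the term $p\tau$ ever necessary?

**Q3.** At which temperature does minimax optimality end?

We show that the answers depend on $\tau$ through the ratio $\rho=\tau/\lambda^2$. The temperature creates a variance of the same order as that of ridge regression with penalty $1/\rho$. It also replaces the Gram matrix $\Sigma$ by $\Sigma(I+\rho\Sigma)^{-1}$ in the compatibility factor. The resulting cost is of order $p\tau$ for some designs, but it is often much smaller. For a well-conditioned design of rank $N$, the EWA is minimax optimal if and only if
$$\tau\lesssim\frac{\lambda^2}{p}\sqrt{Ns\log(ep/s)}.$$

The proofs rest on an inequality that bounds the loss by a ratio of two tilted partition functions. We estimate this ratio by writing the Laplace law as a Gaussian scale mixture (Andrews and Mallows, 1974). The monotonicity in the mixing variables that we use is familiar from Eskenazis, Nayar and Tkocz (2018) and Barthe and Klartag (2020). Projecting the noise away from the relevant covariates is an idea of Dalalyan, Hebiri and Lederer (2017).

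Section 2 fixes the notation. Section 3 contains the oracle inequalities, and Section 4 the lower bounds and the critical temperature. Section 5 summarises the results and their limits. All proofs are in Section 6.

## 2. Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $\preceq$ for the order on symmetric matrices. A subscript $J\subset[p]=\{1,\dots,p\}$ selects coordinates or columns. The letter $C$ denotes a universal constant whose value may change from line to line.

Let $\mu_1\ge\dots\ge\mu_p$ be the eigenvalues of $\Sigma=X^\top X/n$, and set
$$\rho=\frac{\tau}{\lambda^2},\qquad d(\rho)=\sum_{i=1}^p\min(1,\rho\mu_i)^2,\qquad\Sigma_t=\Sigma(I+t\Sigma)^{-1}\quad(t\ge0).$$
For $c>0$ and $s\in[p]$, define
$$\kappa_{J,c}(t)=\inf_{\|u_{J^c}\|_1<c\|u_J\|_1}\frac{|J|\,u^\top\Sigma_tu}{(\|u_J\|_1-\|u_{J^c}\|_1/c)^2},\qquad \theta_s(t)=\inf_{u\ne0:\ \|u\|_1\le6\sqrt s\|u\|}\frac{u^\top\Sigma_tu}{\|u\|^2}.$$
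By convention, $|J|/\kappa_{J,c}(t)=0$ for $J=\varnothing$. The factor in (2) is $\kappa_{J,3}(0)$, and $\theta_s(0)$ is the square of a strong restricted eigenvalue of Bellec, Lecué and Tsybakov (2018).

Let $\kappa$ stand for either $\kappa_{J,c}$ or $\theta_s$. Comparing eigenvalues gives, for $K\ge1$,
$$\kappa(t)\ge\frac{\kappa(0)}{1+t\mu_1},\qquad\kappa(t)\ge\frac{\mu_p}{1+t\mu_p},\qquad\kappa(Kt)\ge\frac{\kappa(t)}K.\tag{3}$$
Under (1) we also have $\kappa(t)\le1$. For $\theta_s$, test a basis vector. For $\kappa_{J,c}$, average over the sign vectors supported on $J$.

## 3. Risk bounds for the EWA with the Laplace prior

Our main result has the same assumptions as (2) and holds at every temperature.

**Theorem 1.** *There are universal constants $K$ and $C$ such that the following holds. Assume (1), and let $\lambda\ge2\sigma\{\frac2n\log(p/\delta)\}^{1/2}$ for some $\delta\in(0,1)$. Then, for every $\tau>0$, with probability at least $1-2\delta$,*
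$$\ell_n(\hat\beta,\beta^\star)\le\inf_{\substack{\bar\beta\in\mathbb R^p\\J\subset[p]}}\Big\{\ell_n(\bar\beta,\beta^\star)+4\lambda\|\bar\beta_{J^c}\|_1+\frac{3\lambda^2|J|}{\kappa_{J,3}(K\rho)}\Big\}+\frac{C\sigma^2}n\Big\{d(\rho)+\min(1,\rho\mu_1)\log\frac2\delta\Big\}.$$

The leading constant is one. For $p\ge2$ the theorem contains (2), up to the numerical constants in the remainder and in the confidence level. Indeed, both $d(\rho)$ and $\rho\mu_1$ are at most $\rho p$, and Lemma 1 below gives
$$\frac{\lambda^2|J|}{\kappa_{J,3}(K\rho)}\le\frac{\lambda^2|J|}{\kappa_{J,3}(0)}+Kp\tau.\tag{4}$$

The gain can be large. If $\rho\mu_1\le1$, then by (3) the compatibility factor changes only by a constant factor, and $p\tau$ is replaced by
$$\frac{\sigma^2}n\,d(\rho)=\frac{\sigma^2\tau^2\operatorname{Tr}(\Sigma^2)}{n\lambda^4},$$
which is quadratic in $\tau$. Large eigenvalues need not spoil this. For $\Sigma=\frac12(I+\mathbf 1\mathbf 1^\top)$ we have $\mu_1>p/2$, and yet $\kappa_{J,3}(t)\ge1/(2+t)$ and $d(\rho)\le1+p\rho^2$.

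A ridge-transformed design and a ridge variance also appear in the analysis of the lava estimator by Chernozhukov, Hansen and Liao (2017). There the ridge component is part of the penalty, whereas here it is produced by averaging.

**Remark 1.** Let $\gamma,c>1$ satisfy $1/\gamma+1/c<1$, and let $\lambda\ge\gamma\sigma\{\frac2n\log(p/\delta)\}^{1/2}$. Replacing $\frac12,\frac13,\frac56$ in the proof by $\frac1\gamma,\frac1c,\frac1\gamma+\frac1c$ gives Theorem 1 with $\kappa_{J,c}$. The constants $3$, $K$ and $C$ then depend on $(\gamma,c)$.

Under a restricted eigenvalue condition, $\lambda$ can be lowered to the minimax level and chosen independently of the confidence level. The next theorem extends the lasso prediction bound of Bellec, Lecué and Tsybakov (2018) to all temperatures.

**Theorem 2.** *Assume (1), let $s\in[p]$, and let*
$$\lambda\ge2\sigma\{\tfrac2n\log(ep/s)\}^{1/2}.\tag{5}$$
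*Then, for all $\tau,x>0$, with probability at least $1-4e^{-x}$,*
$$\ell_n(\hat\beta,\beta^\star)\le\inf_{\bar\beta,\ |J|\le s}\big\{\ell_n(\bar\beta,\beta^\star)+4\lambda\|\bar\beta_{J^c}\|_1\big\}+\frac{C\lambda^2s}{\theta_s(\rho)}+\frac{C\sigma^2}n\{d(\rho)+x\}.$$
*The same bound, without $x$, holds for $\mathbb E\,\ell_n(\hat\beta,\beta^\star)$.*

## 4. Lower bounds and the critical temperature

For a nonempty $J\subset[p]$, let $\mathcal R_J(X)$ be the supremum of $\mathbb E\,\ell_n(\hat\beta,\beta^\star)$ over all $\beta^\star$ supported on $J$.

**Theorem 3.** *Let $X$, $\lambda$ and $\tau$ be arbitrary.*

*(a) For every $\beta^\star\in\mathbb R^p$,*
$$\mathbb E\,\ell_n(\hat\beta,\beta^\star)\ge\frac{\sigma^2d(\rho)}{784\,n}.$$

*(b) If $\kappa_{J,3}(0)>0$, then $\mathcal R_J(X)\ge\lambda^2|J|/\kappa_{J,1}(0)$.*

By part (a), the term $d(\rho)$ in Theorems 1 and 2 cannot be reduced for any design or any target. Part (b) is the analogue for the EWA of the large signal bias of Bellec (2018).

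The factor $\kappa(\rho)$ is necessary as well, in any bound that is stable under the addition of one observation. Let $\mathcal R_J^+(X)$ be the supremum of $\mathcal R_J(X^+)$ over the designs $X^+$ obtained by appending to $X$ a row $x_+$ with
$$\|x_+\|_\infty^2\le n\qquad\text{and}\qquad\rho\|x_+\|^2\le n.$$
We keep the factor $1/n$ in the loss and in $\hat\pi_n$. Such a row changes $\rho\Sigma$ by a matrix whose rank and norm are at most one.

**Theorem 4.** *Let $X$ be any design satisfying (1) and $\kappa_{J,3}(0)>0$.*

*(a) If $\lambda\ge4\sigma\{\frac1n\log(4p)\}^{1/2}$, then*
$$\mathcal R_J^+(X)\le C\Big\{\frac{\lambda^2|J|}{\kappa_{J,3}(\rho)}+\frac{\sigma^2d(\rho)}n\Big\}.$$

*(b) If $\tau\le\lambda^2$, then for every $c\in[\frac12,1)$,*
$$\mathcal R_J^+(X)\ge\max\Big\{\frac{(1-c)^2}{102}\,\frac{\lambda^2|J|}{\kappa_{J,c}(\rho)},\ \frac{\sigma^2d(\rho)}{784\,n}\Big\}.$$

Apart from constants, the two bounds differ only in the aperture of the cone, as do the corresponding bounds for the lasso in Bellec (2018). By Remark 1, both apertures can be taken arbitrarily close to one. At the penalty levels of part (a), the range $\tau\le\lambda^2$ covers the whole path from the lasso to the Bayesian lasso.

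**Remark 2.** Take $s$ orthogonal columns of norm $\sqrt n$, indexed by $J$. For each of them, add $q$ copies multiplied by $\frac13$, so that $p=s(q+1)$. By Lemma 1, $\kappa_{J,3}(0)=1$ and $|J|/\kappa_{J,1/2}(\rho)\ge\rho p/9$. For $\tau\le\lambda^2$, Theorem 4(b) then yields a design $X^+$ with $\kappa_{J,3}(0)\ge1$ and risk at least $p\tau/C$. This answers Q2: the order $p\tau$ cannot be improved using $\kappa_{J,3}(0)$ alone.

The same example shows that the extra row cannot be dispensed with in Theorem 4(b). Integration by parts gives $\|X^\top(y-X\hat\beta)\|_\infty\le n\lambda$. Hence the design $X$ itself satisfies $\mathcal R_J(X)\le2s(\lambda^2+\sigma^2/n)$ at every temperature.

For well-conditioned designs no extra row is needed. Write $\mathcal R_s=\max_{|J|=s}\mathcal R_J(X)$.

**Corollary 1.** *Suppose that $\Sigma$ has unit diagonal and rank $N$, and that $\mu_1\le Lp/N$ and $\theta_s(0)\ge1/L$. Then, for all $\lambda,\tau>0$,*
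$$\mathcal R_s\gtrsim\lambda^2s+\frac{\sigma^2N}n\min\Big(1,\frac{p\tau}{N\lambda^2}\Big)^2.$$
*The reverse inequality holds under (5) when $\tau\le\lambda^2N/p$. The implied constants depend only on $L$.*

The assumptions hold for orthonormal designs. They also hold with high probability, with $N=\min(n,p)$, for a standard Gaussian matrix with normalised columns when $n\ge Cs\log(ep/s)$. Above the temperature $\lambda^2N/p$, the risk is at least of the order $\sigma^2N/n$ of least squares.

To answer Q3, take equality in (5) and assume that $s\log(ep/s)=o(N)$. Then
$$\mathcal R_s=O\Big(\frac{\sigma^2s}n\log\frac{ep}s\Big)\quad\Longleftrightarrow\quad\tau=O\Big(\frac{\lambda^2}p\sqrt{Ns\log(ep/s)}\Big).$$
This range exceeds the one given by (2) by the factor $\{(N/s)\log(ep/s)\}^{1/2}$.

The corollary also applies to the Bayesian lasso. Setting $\tau=\sigma^2/n$ and minimising the lower bound over $\lambda$ gives
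$$\inf_{\lambda>0}\mathcal R_s\gtrsim\frac{\sigma^2}n\min\big\{N,\ (s^2p^2/N)^{1/3}\big\}.$$
This order is attained at $\lambda^2=\frac{\sigma^2}n(p^2/(sN))^{1/3}$ whenever this value satisfies (5) and $sp\le N^2$. In particular, if $N=n$ and $sp\ge n^2$, no deterministic choice of $\lambda$ makes the posterior mean uniformly consistent.

## 5. Conclusions

We have replaced the remainder $2p\tau$ in the sharp oracle inequality for the EWA by two design-dependent terms. The variance term has the right order for every design and temperature. The compatibility term is optimal in the sense of Theorem 4. For well-conditioned designs, the bounds determine the critical temperature and the rate of the best-tuned Bayesian lasso.

Some points remain open. We have not optimised the numerical constants. The lower bound involving $\kappa(\rho)$ is proved only for $\tau\le\lambda^2$. Finally, we do not determine the bias for each individual design, and Remark 2 shows that a single observation can change its order of magnitude.

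## 6. Proofs

### 6.1. Preliminaries

We use the following classical results.

* Prékopa's theorem: marginals of log-concave functions are log-concave.
* If $\zeta\sim\mathcal N(0,\nu^2I)$ and $\psi$ is $L$-Lipschitz, then $\operatorname{Var}\psi(\zeta)\le\nu^2\mathbb E\|\nabla\psi(\zeta)\|^2$. Moreover, $\psi(\zeta)$ exceeds its mean (or its median) by more than $L\nu\sqrt{2x}$ with probability at most $e^{-x}$. See Boucheron, Lugosi and Massart (2013).

We first rescale the problem. Put
$$A=\sqrt{\rho/n}\,X,\qquad b=\lambda\beta/\tau,\qquad f=Ab^\star,\qquad\zeta=\xi/\sqrt{n\tau},\qquad\nu^2=\sigma^2/(n\tau).$$
Then $\zeta\sim\mathcal N(0,\nu^2I)$, and $\hat b=\lambda\hat\beta/\tau$ is the mean of the density proportional to $\exp(-\frac12\|f+\zeta-Ab\|^2-\|b\|_1)$. Moreover,
$$\ell_n(\beta,\beta^\star)=\tau\|Ab-f\|^2,\qquad\lambda\|\beta\|_1=\tau\|b\|_1,\qquad\rho\nu^2=\sigma^2/(n\lambda^2).$$
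Under (1), the columns $A_j$ of $A$ satisfy $\|A_j\|^2\le\rho$. The number of rows of $A$ plays no role below. We abbreviate $d=d(\rho)$ and $\omega=\min(1,\rho\mu_1)$.

For $K\ge0$, set
$$\|v\|_{(K)}^2=\|v\|^2+K\|A^\top v\|^2,\qquad\mathcal E_{c,K}=\frac{|J|}{\rho\,\kappa_{J,c}(K\rho)},$$
so that $\tau\mathcal E_{c,K}=\lambda^2|J|/\kappa_{J,c}(K\rho)$. We call $v$ a *$c$-certificate* of $h\in\mathbb R^p$ if $A^\top v-h$ vanishes on $J$ and has sup-norm at most $1/c$. Sign vectors $z\in\{\pm1\}^J$ are extended by zero outside $J$.

**Lemma 1.** *A vector $h$ has a $c$-certificate with $\|v\|_{(K)}^2\le B$ if and only if*
$$\langle h,u\rangle\le(B\rho\,u^\top\Sigma_{K\rho}u)^{1/2}+\|u_{J^c}\|_1/c\qquad\text{for all }u\in\mathbb R^p.\tag{6}$$
*In particular, $\mathcal E_{c,K}\le B$ if and only if every $z\in\{\pm1\}^J$ has such a certificate.*

*Proof.* We have $A^\top(I+KAA^\top)^{-1}A=\rho\Sigma_{K\rho}$. Hence the right-hand side of (6) is the support function of the compact convex set
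$$\{A^\top v:\|v\|^2_{(K)}\le B\}+\big(\{0\}^J\times[-1/c,1/c]^{J^c}\big).$$
So (6) says that $h$ belongs to this set. The second claim follows from $\max_z\langle z,u\rangle=\|u_J\|_1$. ∎

A $3$-certificate of a sign vector satisfies $|J|\le\|A^\top v\|^2\le p$. This proves (4), and also that $K|J|\le\mathcal E_{3,K}$.

The density $\frac\alpha2e^{-\alpha|t|}$ is the mixture of $\mathcal N(0,w)$ over an exponential variable $w$ with mean $2/\alpha^2$. For $w\in[0,\infty)^p$, write
$$W=\operatorname{diag}(w),\qquad\Omega_w=I+AWA^\top,\qquad H_w=I-\Omega_w^{-1}.$$
Both $\Omega_w$ and $H_w$ are nondecreasing in each $w_j$. When $W$ is invertible, $H_w=A(A^\top A+W^{-1})^{-1}A^\top$.

**Lemma 2.** *Let $S=B^\top B$, and let $\Gamma$ be the covariance matrix of a probability density proportional to $\exp(-\frac12b^\top Sb+\langle h,b\rangle-\|b\|_1)$. Let $\chi$ be a diagonal matrix with independent $\chi_1^2$ entries. Then*
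$$B\Gamma B^\top\preceq I\qquad\text{and}\qquad\Gamma\succeq\mathbb E(S+\chi^{-1})^{-1}.$$
*If $\max_jS_{jj}\le2$, then also $\Gamma\succeq(S+5I)^{-1}$.*

*Proof.* By Prékopa's theorem, the function $x\mapsto-\log\int e^{-\|x-Bb\|^2/2+\langle h,b\rangle-\|b\|_1}db$ is convex. Its Hessian at zero is $I-B\Gamma B^\top$, which gives the first claim.

Now introduce the mixing variables $w$. Given $w$, the vector $b$ is Gaussian with covariance $(S+W^{-1})^{-1}$, so $\Gamma\succeq\mathbb E(S+W^{-1})^{-1}$. Given $b$, the $w_j$ are independent with densities proportional to $w^{-1/2}e^{-w/2}e^{-b_j^2/(2w)}$. The last factor is nondecreasing in $w$, so each of these laws stochastically dominates $\chi_1^2$. We can therefore couple $W$ and $\chi$ so that $W\succeq\chi$. This gives the second claim.

Finally, for all $u$ and $v$,
$$v^\top(S+\chi^{-1})^{-1}v\ge2\langle v,\chi u\rangle-u^\top\chi S\chi u-u^\top\chi u.$$
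The mean of the right-hand side is $2\langle v,u\rangle-u^\top(S+2\operatorname{diag}S+I)u$, which is at least $2\langle v,u\rangle-u^\top(S+5I)u$. Maximising over $u$ gives the last claim. ∎

### 6.2. Proof of the oracle inequality of Theorem 1

The proof has three steps. Lemma 3 bounds the loss by a ratio of partition functions. Lemma 4 bounds this ratio by a quadratic form. Lemma 5 controls the quadratic form under Gaussian noise.

For $m\in\mathbb R^p$, define
$$Z_m(x)=\int\exp\big(-\tfrac12\|x-Ab\|^2+\langle m,b\rangle-\|b\|_1\big)\,db.$$

**Lemma 3.** *The map $\zeta\mapsto A\hat b$ is $1$-Lipschitz. For every vector $r$,*
$$\|A\hat b-f\|^2\le\|\zeta-r\|^2+2\log\frac{Z_{A^\top r}(A\hat b)}{Z_{A^\top r}(f)}.$$

*Proof.* Let $F=-\log Z_0$, $Y=f+\zeta$ and $\hat r=\nabla F(Y)=Y-A\hat b$. By Lemma 2, $0\preceq\nabla^2F\preceq I$. This gives the Lipschitz property, and also the inequalities
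$$F(f+r)\ge F(Y)+\langle\hat r,r-\zeta\rangle,\qquad F(A\hat b+r)\le F(Y)+\langle\hat r,r-\hat r\rangle+\tfrac12\|r-\hat r\|^2.$$
Expanding the square shows that $\log Z_{A^\top r}(x)=\langle r,x\rangle+\frac12\|r\|^2-F(x+r)$. Since $A\hat b-f=\zeta-\hat r$, we obtain
$$\log\frac{Z_{A^\top r}(A\hat b)}{Z_{A^\top r}(f)}\ge\langle r-\hat r,\zeta-\hat r\rangle-\tfrac12\|r-\hat r\|^2=\tfrac12\|\zeta-\hat r\|^2-\tfrac12\|\zeta-r\|^2.\qquad∎$$

The infimum in Theorem 1 is deterministic, so it suffices to prove the bound for each fixed pair $(\bar b,J)$. Fix such a pair and a number $K\ge2$. We may assume that $\mathcal E=\mathcal E_{3,K}$ is finite, and then $A_J$ is injective.

Put $e=f-A\bar b$, and choose $z\in\{\pm1\}^J$ with $z_j\bar b_j\ge0$. Call $r$ *admissible* if
$$A_J^\top r=z\qquad\text{and}\qquad\|A_{J^c}^\top r\|_\infty\le\tfrac56.$$
Let $G(t)=t/(1-t^2)$ on $[-\frac56,\frac56]$, and extend $G$ continuously by constants. This function is odd and $19$-Lipschitz. Define $g(r)\in\mathbb R^p$ by $g_j(r)=G(A_j^\top r)$ for $j\notin J$ and $g_j(r)=0$ for $j\in J$.

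Let $\Pi$ be the orthogonal projector onto the eigenvectors of $AA^\top$ with eigenvalue greater than one, and let $k$ be its rank. With $A'=(I-\Pi)A$, we have
$$d=k+\|A'^\top A'\|_F^2,\qquad\|A'\|^2\le\omega.\tag{7}$$

**Lemma 4.** *There is a deterministic matrix $M=M_0+2uu^\top$, with $\|u\|\le1$, $0\preceq M_0\preceq3I$ and $\|M_0\|_F\le11\sqrt d$, such that every admissible $r$ satisfies*
$$2\log\frac{\sup_xZ_{A^\top r}(x)}{Z_{A^\top r}(f)}\le\|e\|^2+4\|\bar b_{J^c}\|_1+\frac{4\mathcal E}{\sqrt K}+g(r)^\top Mg(r).$$

*Proof.* Let $m$ equal $A^\top r$ on $J^c$ and zero on $J$. Put $g=g(r)$ and $\Lambda=-\sum_j\log(1-m_j^2)$. For $\alpha\in\{0,2\}$, define
$$Z_m^{[\alpha]}(x)=\int\exp\big(-\tfrac12\|x-Ab\|^2+\langle m,b\rangle-\|b_{J^c}\|_1-\alpha\|b_J\|_1\big)\,db.$$
For $j\in J$ we have $-2|b_j-\bar b_j|\le z_jb_j-|b_j|\le0$. For $j\notin J$, the function $t\mapsto m_jt-|t|$ is $2$-Lipschitz. Translating by $\bar b$ for the second inequality, we get
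$$Z_{A^\top r}(x)\le Z_m^{[0]}(x),\qquad Z_{A^\top r}(f)\ge\exp(-2\|\bar b_{J^c}\|_1)\,Z_m^{[2]}(e).\tag{8}$$

Let the $w_j$ be independent exponential variables, with mean $2$ for $j\notin J$ and mean $\frac12$ for $j\in J$. Put $\tilde w_j=w_j/(1-m_j^2)$. Tilting $\mathcal N(0,w_j)$ by $\exp(m_jb_j)$ shifts its mean to $m_jw_j$ and multiplies its mass by $\exp(m_j^2w_j/2)$. This factor is absorbed by rescaling $w_j$ to $\tilde w_j$, and $m_j\tilde w_j=w_jg_j$. Gaussian integration therefore gives
$$Z_m^{[2]}(x)=c_0\exp(\Lambda)\,\mathbb E\Big[(\det\Omega_{\tilde w})^{-1/2}\exp\big(-\tfrac12(x-AWg)^\top\Omega_{\tilde w}^{-1}(x-AWg)\big)\Big],\tag{9}$$
where $c_0$ depends neither on $m$ nor on $x$.

We will twice reweight the law of $w$ by a function that is nonincreasing in each coordinate. By Chebyshev's association inequality, applied conditionally on the other coordinates, this does not increase the moments of $w_j$. Any such law $\mathbb Q$ thus satisfies
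$$\mathbb Q[w_j]\le2,\qquad\mathbb Q[w_jw_l]\le(\mathbb Q[w_j^2]\,\mathbb Q[w_l^2])^{1/2}\le8.\tag{10}$$

*(i) The numerator.* Let $P$ be the projector onto the orthogonal complement of the columns of $A_J$. After $b_J$ is integrated out, $Z_m^{[0]}(x)$ has a representation of the form (9), with $(A,x)$ replaced by $(PA_{J^c},Px)$. Bounding the inner exponential by one and using $\tilde w\ge w$, we get
$$\sup_xZ_m^{[0]}(x)\le\exp(\Lambda)\,Z_0^{[0]}(0).\tag{11}$$

*(ii) The coordinates in $J$.* Let $\pi$ be the probability density proportional to $\exp(-\frac12\|Ab\|^2-\|b_{J^c}\|_1)$. By Jensen's inequality,
$$\log\frac{Z_0^{[0]}(0)}{Z_0^{[2]}(0)}\le2\,\mathbb E_\pi\|b_J\|_1.$$
The law $\pi$ is a mixture of centred Gaussian laws with precision forms $\|Ab\|^2+\sum_{j\notin J}b_j^2/w_j$. The mixing law is the product of exponentials reweighted by $\det(I+PAWA^\top P)^{-1/2}$, so (10) applies to it.

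Let $z'\in\{\pm1\}^J$, and let $v$ be a $3$-certificate of $z'$ with $\|v\|_{(K)}^2\le\mathcal E$. Then
$$\langle z',b\rangle=\langle v,Ab\rangle-\sum_{j\notin J}(A_j^\top v)b_j.$$
By the Cauchy–Schwarz inequality, the square of this linear form is at most $\|v\|^2+\sum_{j\notin J}w_j(A_j^\top v)^2$ times the precision form. That factor therefore bounds its conditional variance. By (10) and $K\ge2$, we get $\mathbb E_\pi\langle z',b\rangle^2\le\mathcal E$. Averaging over $z'$ gives $\mathbb E_\pi\|b_J\|^2\le\mathcal E$. Consequently,
$$2\log\frac{Z_0^{[0]}(0)}{Z_0^{[2]}(0)}\le4\sqrt{|J|\mathcal E}\le\frac{4\mathcal E}{\sqrt K}.\tag{12}$$

*(iii) The denominator.* Let $\mathbb Q$ be the law of $w$ reweighted by $(\det\Omega_w)^{-1/2}$. It does not depend on $r$. Applying Jensen's inequality to (9) and using $\Omega_{\tilde w}\succeq\Omega_w$ gives
$$2\log\frac{\exp(\Lambda)Z_0^{[2]}(0)}{Z_m^{[2]}(e)}\le\mathbb Q\Big[\log\frac{\det\Omega_{\tilde w}}{\det\Omega_w}+(e-AWg)^\top\Omega_w^{-1}(e-AWg)\Big].\tag{13}$$
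The matrix $P_w=W^{1/2}A^\top\Omega_w^{-1}AW^{1/2}$ has the same nonzero eigenvalues as $H_w$, so $0\preceq P_w\preceq I$. By concavity of $\log\det$,
$$\log\frac{\det\Omega_{\tilde w}}{\det\Omega_w}\le\sum_j\frac{m_j^2}{1-m_j^2}(P_w)_{jj}\le\sum_jg_j^2(P_w)_{jj}.$$
Define
$$M_0=\mathbb Q[W^{1/2}P_wW^{1/2}+\operatorname{diag}P_w],\qquad q=\mathbb Q[WA^\top\Omega_w^{-1}e].$$
The right-hand side of (13) is then at most
$$\|e\|^2-\mathbb Q[e^\top H_we]-2\langle q,g\rangle+g^\top M_0g.$$
The Cauchy–Schwarz inequality in each coordinate and (10) give
$$\|q\|^2\le2\,\mathbb Q[e^\top\Omega_w^{-1}AWA^\top\Omega_w^{-1}e]\le2\,\mathbb Q[e^\top H_we].$$
Let $u=q/\|q\|$, with $u=0$ if $q=0$. Since $-\frac12\|q\|^2-2\langle q,g\rangle\le2\langle u,g\rangle^2$, the right-hand side of (13) is at most $\|e\|^2+g^\top Mg$. Together with (8), (11) and (12), this proves the stated inequality.

*(iv) The size of $M_0$.* The bound $M_0\preceq3I$ follows from $P_w\preceq I$ and (10).

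The matrix $A'WA'^\top$ is the compression of $AWA^\top$ to a subspace of codimension $k$. The eigenvalues of $H_w$ are $t/(1+t)\le\min(1,t)$, where $t$ runs over the eigenvalues of $AWA^\top$. Cauchy interlacing therefore gives
$$\|P_w\|_F^2\le k+\|A'WA'^\top\|_F^2=k+\sum_{j,l}w_jw_l(A'^\top A')_{jl}^2.$$
By (7) and (10), $\mathbb Q\|P_w\|_F^2\le8d$. For any matrix $T$ with $\|T\|_F=1$, it follows that
$$\mathbb Q\operatorname{Tr}(P_wW^{1/2}TW^{1/2})\le\sqrt{8d}\,\Big(\sum_{j,l}\mathbb Q[w_jw_l]T_{jl}^2\Big)^{1/2}\le8\sqrt d.$$
Hence $\|M_0\|_F\le8\sqrt d+\sqrt{8d}\le11\sqrt d$. ∎

Let $\Pi'$ be the orthogonal projector onto the span of the columns of $(I-\Pi)A_J$. Put $R=I-\Pi-\Pi'$. This is an orthogonal projector, and $RA_J=0$.

**Lemma 5.** *For every $x>0$, with probability at least $1-2\exp(-x)$, every $v$ such that $R\zeta+v$ is admissible satisfies*
$$\|A\hat b-f\|^2\le\|e\|^2+4\|\bar b_{J^c}\|_1+\frac{4\mathcal E}{\sqrt K}+\|\Pi'\zeta-v\|^2+C\|A^\top v\|^2+C\nu^2\{d+\omega(1+x)\}.$$
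*The constant $C$ does not depend on $K$.*

*Proof.* Apply Lemmas 3 and 4 with $r=R\zeta+v$. Since $\|\Pi v\|\le\|A^\top v\|$,
$$\|\zeta-r\|^2\le\|\Pi'\zeta-v\|^2+2\|\Pi\zeta\|^2+\|A^\top v\|^2.$$
Put $\psi(\zeta)=\|M^{1/2}g(R\zeta)\|$. Since $\|M\|\le5$ and $\|g(r)-g(R\zeta)\|\le19\|A^\top v\|$,
$$g(r)^\top Mg(r)\le2\psi(\zeta)^2+C\|A^\top v\|^2.$$
It remains to bound $\psi(\zeta)$ and $\|\Pi\zeta\|$.

We have $0\preceq A^\top RA\preceq A'^\top A'$. By (7), $\|A^\top RA\|\le\omega$ and $\|A^\top RA\|_F\le\sqrt d$. The map $\zeta\mapsto g(R\zeta)$ is odd, hence centred. Its Jacobian is $DA^\top R$, where $D$ is diagonal and $\|D\|\le19$. The Poincaré inequality yields
$$\mathbb E\psi^2\le\nu^2\,\mathbb E\operatorname{Tr}(MDA^\top RAD)\le19^2\nu^2(11d+2\omega).$$
Moreover, $\psi$ is $19\sqrt{5\omega}$-Lipschitz. Hence $\psi^2\le C\nu^2\{d+\omega(1+x)\}$ with probability at least $1-\exp(-x)$.

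If $k=0$, then $\Pi\zeta=0$. Otherwise $\omega=1$, and $\|\Pi\zeta\|^2\le\nu^2(2k+4x)$ with probability at least $1-\exp(-x)$. Since $k\le d$, the lemma follows. ∎

We can now prove Theorem 1. Let $v$ be a $3$-certificate of $z$ with $\|v\|_{(K)}^2\le\mathcal E$. Let $(u_i)$ be an orthonormal basis of the range of $\Pi'$.

Consider the variables $A_j^\top R\zeta$ for $j\notin J$, and the variables $\sqrt\rho\,u_i^\top\zeta$. There are at most $p$ of them. Each is centred Gaussian with variance at most $\rho\nu^2\le1/(8\log(p/\delta))$. So with probability at least $1-\delta$, all of them lie in $[-\frac12,\frac12]$.

On this event $R\zeta+v$ is admissible. Also $\|\Pi'\zeta\|^2\le|J|/(4\rho)\le\mathcal E/4$, because $\kappa_{J,3}\le1$. Therefore
$$\frac{4\mathcal E}{\sqrt K}+\|\Pi'\zeta-v\|^2+C\|A^\top v\|^2\le\Big(\frac4{\sqrt K}+\frac94+\frac CK\Big)\mathcal E\le3\mathcal E$$
for a sufficiently large universal $K$. Apply Lemma 5 with $x=\log(2/\delta)$ and multiply by $\tau$. ∎

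### 6.3. Proof of Theorem 2

Fix $\bar b$ and $J$ with $|J|\le s$. Take $K=2$ and $B=2s/(\rho\,\theta_s(2\rho))$, which we may assume finite.

Every $h$ with $\|h\|^2\le2s$ satisfies (6) with $c=3$. Indeed, $\langle h,u\rangle\le\sqrt{2s}\|u\|$. If $\|u\|_1\le6\sqrt s\|u\|$, this is at most the first term on the right of (6). Otherwise $\|u_{J^c}\|_1\ge5\sqrt s\|u\|$, and it is at most the second term. In particular, $\mathcal E\le B$.

Now let $h_J=z$. For $j\notin J$, let $h_j$ be the number of least modulus such that $|A_j^\top R\zeta+h_j|\le\frac12$. A standard Gaussian variable $Z$ satisfies $\mathbb E(|Z|-t)_+^2\le\exp(-t^2/2)$ for $t\ge0$. Hence, by (5),
$$\mathbb E\|h_{J^c}\|^2\le p\rho\nu^2\exp\{-1/(8\rho\nu^2)\}\le s/8.$$
So $\|h\|^2\le2s$ with probability greater than $\frac12$. For any $3$-certificate $v$ of $h$, the vector $R\zeta+v$ is admissible. By Lemma 1, the median of
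$$\Delta(\zeta)=\min\{\|v\|_{(2)}:R\zeta+v\text{ is admissible}\}$$
is thus at most $\sqrt B$.

The quantity $\Delta(\zeta)$ is the distance from $R\zeta$ to a fixed nonempty closed set, and $\|Ru\|_{(2)}\le\sqrt3\|u\|$. So $\Delta$ is $\sqrt3$-Lipschitz. With probability at least $1-2\exp(-x)$, we then have
$$\Delta(\zeta)\le\sqrt B+\nu\sqrt{6x},\qquad\|\Pi'\zeta\|\le\nu(\sqrt s+\sqrt{2x}).$$
Insert the minimising $v$ in Lemma 5. We have $\nu^2s\le s/\rho\le B$, and $\tau B\le4\lambda^2s/\theta_s(\rho)$ by (3). This gives the bound in probability. Integrating it over $x$ gives the bound in expectation. ∎

### 6.4. Proof of the lower bounds of Theorem 3

*Part (a).* By Lemma 2, the Jacobian of $\zeta\mapsto A\hat b$ dominates $\bar H=\mathbb EH_\chi$ at every point. Bessel's inequality and Gaussian integration by parts give
$$\mathbb E\|A\hat b-f\|^2\ge\nu^{-2}\|\mathbb E[A\hat b\,\zeta^\top]\|_F^2=\nu^2\|\mathbb E\nabla(A\hat b)\|_F^2\ge\nu^2\|\bar H\|_F^2.$$

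Let $\varphi(t)=t/(1+t)$, which is operator monotone and subadditive on $[0,\infty)$. For $T\subset[p]$, put $B_T=\frac25A_TA_T^\top$, and let $B=B_{[p]}$. Take $T$ uniformly at random. Since $\mathbb P(\chi_1^2\ge\frac25)\ge\frac12$, we have $\bar H\succeq\mathbb E\varphi(B_T)$. Since also $\varphi(B)\succeq\varphi(B_T)$,
$$\|\varphi(B)\|_F\|\bar H\|_F\ge\operatorname{Tr}(\varphi(B)\bar H)\ge\mathbb E\|\varphi(B_T)\|_F^2.$$

Write $\mu_i(\cdot)$ for the $i$-th largest eigenvalue. Weyl's inequality gives $\mu_{2i}(B)\le\mu_{2i-1}(B)\le\mu_i(B_T)+\mu_i(B_{T^c})$. Hence
$$\|\varphi(B)\|_F^2\le4\|\varphi(B_T)\|_F^2+4\|\varphi(B_{T^c})\|_F^2.$$
The sets $T$ and $T^c$ have the same law, so $\|\bar H\|_F\ge\frac18\|\varphi(B)\|_F$. Finally, $\varphi(2t/5)\ge\frac27\min(1,t)$, which gives $\|\bar H\|_F^2\ge d/784$. Multiplying by $\tau$ proves (a).

*Part (b).* With a view to Theorem 4, we allow an extra row. Let
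$$\mathcal A=\{a\in\mathbb R^p:\ a_J=0,\ \|a\|\le1,\ \|a\|_\infty\le\sqrt\rho\}.$$
For $a\in\mathcal A$, let $A^a$ be $A$ with the row $a^\top$ appended, and give $\zeta$ one more coordinate. These matrices are rescaled versions of designs allowed in the definition of $\mathcal R_J^+(X)$. Fix $z\in\{\pm1\}^J$. For $\alpha\in[0,1]$, define
$$U_\alpha(v)=\tfrac12\|\zeta-A^av\|^2+\alpha\langle z,v\rangle+\|v_{J^c}\|_1.$$

Since $\kappa_{J,3}(0)>0$, there is $B_0<\infty$ such that $\|v_J\|_1\le\frac13\|v_{J^c}\|_1+B_0\|Av\|$ for all $v$. Therefore
$$U_\alpha(v)\ge\tfrac13\|v\|_1-4B_0^2-\tfrac12\|\zeta\|^2.$$
On the unit ball, $U_\alpha=O(1+\|\zeta\|^2)$. So the density $\pi_\alpha\propto\exp(-U_\alpha)$ is well defined, and
$$\log\mathbb E_{\pi_\alpha}\exp(\|v\|_1/6)=O(1+\|\zeta\|^2),$$
uniformly in $a$ and $\alpha$. Each moment of $\pi_\alpha$ is thus bounded by a polynomial in $\|\zeta\|$. By dominated convergence,
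$$\bar v(a)=\mathbb E_\zeta\mathbb E_{\pi_1}[v]$$
is continuous in $a$.

Take $b^\star=t'z$ and let $t'\to\infty$. We have $|t'z_j+v_j|-t'\ge z_jv_j$, with equality for large $t'$. Hence the unnormalised pseudo-posterior density of $v=b-b^\star$, multiplied by $\exp(t'|J|)$, is dominated by $\exp(-U_1)$ and converges to it. It follows that $\hat b-b^\star\to\mathbb E_{\pi_1}[v]$.

Put $r=-A\bar v(a)$ and $t=-\langle a,\bar v(a)\rangle$. By Fatou's lemma and Jensen's inequality,
$$\tau(\|r\|^2+t^2)\le\mathcal R_J(X^+),\tag{14}$$
where $X^+$ is the design corresponding to $a$. Integration by parts gives $\mathbb E_{\pi_1}\nabla U_1=0$. Averaging this identity over $\zeta$, we obtain
$$A^\top r+ta=z+m,\qquad m_J=0,\qquad m_{J^c}=\mathbb E_\zeta\mathbb E_{\pi_1}[\operatorname{sign}(v_{J^c})].\tag{15}$$

For $a=0$, relations (14) and (15) show that $r$ is a $1$-certificate of $z$ with $\tau\|r\|^2\le\mathcal R_J(X)$. Since $z$ is arbitrary, Lemma 1 with $K=0$ proves (b). ∎

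### 6.5. Proof of Theorem 4

*Part (a).* Replacing $(X^+,\beta^\star,\lambda)$ by $(X^+/\sqrt2,\sqrt2\beta^\star,\lambda/\sqrt2)$ restores (1) and leaves the rescaled problem unchanged. So Theorem 1 applies with $\delta=\frac14$ and $\bar\beta=\beta^\star$, and it bounds the median of the loss.

Appending a row does not decrease $\kappa_{J,3}(K\rho)$, by operator monotonicity. It increases $d(\rho)$ by at most one, by interlacing. By Lemma 3 and Gaussian concentration, the expected loss is at most twice this bound on the median plus $C\sigma^2/n$. We conclude using (3) and $\sigma^2/n\le\lambda^2|J|/\kappa_{J,3}(\rho)$.

*Part (b).* The second term of the maximum is Theorem 3(a). For the first term, we keep the notation of Section 6.4 and choose the extra row by a fixed-point argument. We need one more inequality.

**Lemma 6.** *If $\rho\le1$, then $\langle m,\bar v(a)\rangle\ge\|m\|^2/5$ for every $a\in\mathcal A$.*

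*Proof.* We may assume $J^c\ne\varnothing$. Put $Q=(A^a)^\top A^a$ and
$$S=Q_{J^cJ^c}-Q_{J^cJ}Q_{JJ}^{-1}Q_{JJ^c},\qquad h=Q_{J^cJ}Q_{JJ}^{-1}z,\qquad u=\bar v(a)_{J^c}.$$
Relation (15) reads $-Q\bar v(a)=z+m$. Eliminating $\bar v(a)_J$ gives $m_{J^c}=h-Su$.

Under $\pi_\alpha$, the vector $v_{J^c}$ has a density of the form in Lemma 2. Its matrix is $S$, and its linear term is $\alpha h+\zeta'$, where $\zeta'$ is a linear function of $\zeta$. Also $S_{jj}\le Q_{jj}\le2\rho\le2$.

The mean of $v_{J^c}$, averaged over $\zeta$, vanishes at $\alpha=0$ by symmetry. Differentiating it in $\alpha$ shows that
$$u=\Gamma h,\qquad\Gamma=\int_0^1\mathbb E_\zeta\operatorname{Cov}_{\pi_\alpha}(v_{J^c})\,d\alpha.$$
By Lemma 2, $S^{1/2}\Gamma S^{1/2}\preceq I$ and $\Gamma\succeq(S+5I)^{-1}$. So $V=\Gamma^{-1}-S$ satisfies $0\preceq V\preceq5I$. Since $m_{J^c}=Vu$, we get $\|m\|^2\le5u^\top Vu=5\langle m,\bar v(a)\rangle$. ∎

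Let $\eta=1/c-1$, so that $1-c\le\eta\le1$. Define
$$D(a)=\max\{\|m\|,\ |t|/\eta,\ \rho^{-1/2}\}.$$
By (15), both $m$ and $t$ depend continuously on $a$, and $\|m\|_\infty\le1$. So $a\mapsto m/D(a)$ is a continuous map of the compact convex set $\mathcal A$ into itself. By Brouwer's theorem, it has a fixed point $a$.

At this point, (15) becomes
$$A^\top r=z+\big(1-t/D(a)\big)m,\qquad|t|/D(a)\le\eta.$$
Hence $r$ is a $c$-certificate of $z$ for the original design, and
$$\|r\|_{(1)}^2\le\|r\|^2+|J|+4\|m\|^2.$$

Write $\bar R=\mathcal R_J^+(X)/\tau$. By (14), $\|r\|^2+t^2\le\bar R$. By Theorem 3(b), $|J|\le|J|/\rho\le\bar R$. To bound $\|m\|$, we distinguish three cases.

* If $D(a)=\|m\|$, then $|t|=\langle m,\bar v(a)\rangle/\|m\|\ge\|m\|/5$ by Lemma 6.
* If $D(a)=|t|/\eta$, then $\|m\|\le|t|/\eta$.
* If $D(a)=\rho^{-1/2}$, then $\|m\|\le\rho^{-1/2}\le\|r\|$, because $1=|A_j^\top r|\le\sqrt\rho\,\|r\|$ for $j\in J$.

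In every case $\|m\|^2\le25\bar R/\eta^2$, and so $\|r\|_{(1)}^2\le102\bar R/\eta^2$. Since $z$ is arbitrary, Lemma 1 gives $\mathcal E_{c,1}\le102\bar R/\eta^2$. Multiplying by $\tau$ completes the proof. ∎

### 6.6. Proof of Corollary 1

Since $\operatorname{Tr}\Sigma=p$, we have $L\ge1$ and $p^2/N\le\operatorname{Tr}(\Sigma^2)\le Lp^2/N$. If $\rho\le N/p$, then $\rho\mu_1\le L$, and therefore
$$\frac{\rho^2p^2}{L^2N}\le d(\rho)\le\frac{L\rho^2p^2}N,\qquad\theta_s(\rho)\ge\frac1{L(1+L)}.$$
If $\rho>N/p$, then $d(\rho)\ge N/L^2$ by monotonicity.

The upper bound now follows from Theorem 2 with $\bar\beta=\beta^\star$. For the lower bound, note that $\theta_s(0)>0$ implies $\kappa_{J,3}(0)>0$ when $|J|=s$, and that $\kappa_{J,1}(0)\le1$. The two parts of Theorem 3 then give the two terms. ∎

## References

Andrews, D. F. and Mallows, C. L. (1974). Scale mixtures of normal distributions. *J. Roy. Statist. Soc. Ser. B* 36.

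Barthe, F. and Klartag, B. (2020). Spectral gaps, symmetries and log-concave perturbations. *Bull. Hellenic Math. Soc.* 64.

Bellec, P. C. (2018). The noise barrier and the large signal bias of the Lasso and other convex estimators. arXiv:1804.01230.

Bellec, P. C., Lecué, G. and Tsybakov, A. B. (2018). Slope meets Lasso: improved oracle bounds and optimality. *Ann. Statist.* 46.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.

Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. *Ann. Statist.* 43.

Chernozhukov, V., Hansen, C. and Liao, Y. (2017). A lava attack on the recovery of sums of dense and sparse signals. *Ann. Statist.* 45.

Dalalyan, A. S., Grappin, E. and Paris, Q. (2018). On the exponentially weighted aggregate with the Laplace prior. *Ann. Statist.* 46, 2452–2478. arXiv:1611.08483.

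Dalalyan, A. S., Hebiri, M. and Lederer, J. (2017). On the prediction performance of the Lasso. *Bernoulli* 23.

Eskenazis, A., Nayar, P. and Tkocz, T. (2018). Gaussian mixtures: entropy and geometric inequalities. *Ann. Probab.* 46.

Luu, T. D., Fadili, J. and Chesneau, C. (2020). Sharp oracle inequalities for low-complexity priors. *Ann. Inst. Statist. Math.* 72. arXiv:1702.03166.

Park, T. and Casella, G. (2008). The Bayesian lasso. *J. Amer. Statist. Assoc.* 103.

Ročková, V. (2023). Adaptive Bayesian predictive inference for sparse high-dimensional regression. arXiv:2309.02369.

van de Geer, S. (2018). On tight bounds for the Lasso. arXiv:1804.00989.
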